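# A short proof of the classification of equivariant vector bundles on complexity-one T-varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta, Gangopadhyay, Kaveh and Manon proved that equivariant vector bundles on a complexity-one $T$-variety are equivalent to support maps, which are families of piecewise affine maps to Bruhat–Tits buildings. Their proof uses the classification of toric vector bundles over a discrete valuation ring and fpqc descent. We give a direct proof from three elementary lemmas about matrices.

## 1. Introduction

Toric vector bundles were classified by Kaneyama [Kan] and Klyachko [Kly]. Kaveh and Manon [KM] recast Klyachko's data as piecewise linear maps to a building. Kaveh, Manon and Tsvelikhovskiy [KMT] extended this to toric schemes over a discrete valuation ring (DVR).

For complexity-one $T$-varieties, Petersen and Süß [PS] described equivariant line bundles by divisorial support functions. In any rank and complexity, Ilten and Süß [IS] constructed a fully faithful functor to filtered bundles on a quotient stack. It is an equivalence for factorial varieties.

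The classification in all ranks on normal complexity-one $T$-varieties is the main theorem of Dasgupta, Gangopadhyay, Kaveh and Manon [DGKM, Theorem 3.4]. To my knowledge, theirs is the only proof in the literature. It proceeds as follows.

1. Pass to a modification $\widetilde X\to X$ that maps to the base curve $Y$, and identify its base changes to the local rings of $Y$ with toric schemes.
2. Apply the main theorem of [KMT] to each of these schemes.
3. Combine equivariant local triviality from [IS] with a refinement lemma of Süß for invariant covers.
4. Prove two gluing lemmas, for objects and for morphisms, by comparing weight spaces along vertices and rays. Both again use [KMT].
5. Attach the finitely many remaining fibres by fpqc descent.

**What is new.** We give a proof of the whole theorem that works on $X$ itself and uses none of the results in this list. The only input on $T$-varieties is the construction of $X$ from a divisorial fan.

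A basis with a character attached to each vector defines both a trivial equivariant bundle and a family of norms. We call it a *frame*. The proof consists of three observations.

- Two frames define the same bundle on a chart exactly when they define the same norms there (Lemma 1).
- Every equivariant bundle is locally given by frames, because the principal $r\times r$ minors of an idempotent matrix of rank $r$ sum to $1$ (Lemma 2).
- Every support map is locally given by frames, because a frame that works at one point of $Y$ works on a neighbourhood of it (Lemma 3).

All gluing then takes place on a Zariski cover, inside one constant sheaf. We also obtain a formula for the inverse functor.

**Sources of the ideas.** Homogeneous transition matrices go back to [Kan]. Describing a $T$-variety by invariant valuations is standard; see [Tim]. So is viewing a bundle inside its generic stalk, as in the theory of Weil decorations [AHW]. Equivariant local triviality is known [Kly, Pay, IS]. Our proof of it is a graded form of a classical argument on projection matrices, found for example in [LQ].

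## 2. The theorem

Let $k$ be an algebraically closed field of characteristic $0$. Let $T$ be a torus with character lattice $M$ and cocharacter lattice $N$. Let $Y$ be a smooth projective curve, $K=k(Y)$, and $\operatorname{val}_P$ the order of vanishing at a closed point $P$. Put
$$K[M]=\bigoplus_{u\in M}K\chi^u,\qquad L=\operatorname{Frac}K[M].$$
"Almost all" means all but finitely many.

### The variety

A polyhedral divisor $\mathfrak D$ has a nonempty open locus $\operatorname{Loc}\mathfrak D\subset Y$, which is either affine or all of $Y$. To each $P\in\operatorname{Loc}\mathfrak D$ it assigns a polyhedron $\mathfrak D_P\subset N_{\mathbb Q}$. These polyhedra have a common pointed tail cone $\sigma_{\mathfrak D}$, and almost all of them equal $\sigma_{\mathfrak D}$. Outside the locus, $\mathfrak D_P=\emptyset$. Set
$$\mathfrak D(u)=\sum_{P\in\operatorname{Loc}\mathfrak D}\min\langle u,\mathfrak D_P\rangle\,P,\qquad A_{\mathfrak D}=\bigoplus_{u\in\sigma_{\mathfrak D}^\vee\cap M}H^0\big(\operatorname{Loc}\mathfrak D,\mathcal O(\mathfrak D(u))\big)\chi^u\subset K[M].$$

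Fix a divisorial fan $\mathcal S$. This is a finite set of proper polyhedral divisors such that the coefficientwise intersection $\mathfrak D\cap\mathfrak D'$ of any two lies in $\mathcal S$ and is a face of both. We use only the following facts about $X=X(\mathcal S)$, from [AH, Theorem 3.1] and [AHS, Theorem 5.3].

> Each $A_{\mathfrak D}$ is a finitely generated $k$-algebra with fraction field $L$. The variety $X$ is covered by the invariant open sets $X_{\mathfrak D}=\operatorname{Spec}A_{\mathfrak D}$, on which $T$ acts through the $M$-grading. They are glued by the inclusions of rings, with $X_{\mathfrak D}\cap X_{\mathfrak D'}=X_{\mathfrak D\cap\mathfrak D'}$.

We do not assume that $X$ is projective. Write
$$|\mathcal S|=\{(P,x):x\in\mathfrak D_P\text{ for some }\mathfrak D\in\mathcal S\}.$$

### Support maps

Let $E$ be a $K$-vector space of finite dimension $r$. The extended Bruhat–Tits building $\widetilde{\mathfrak B}_P(E)$ is the set of *additive norms* on $E$. These are the functions $\omega:E\to\mathbb Q\cup\{\infty\}$ that are infinite exactly at $0$ and satisfy
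$$\omega(\lambda e)=\operatorname{val}_P(\lambda)+\omega(e),\qquad \omega(e+e')\ge\min(\omega(e),\omega(e')).$$
Replacing $\operatorname{val}_P$ by the trivial valuation gives the extended Tits building $\widetilde{\mathfrak B}_{\rm sph}(E)$.

A *frame* $B=(b_i,u_i)_{i=1}^r$ consists of a basis $(b_i)$ of $E$ and elements $u_i\in M$. For $P\in Y$ and $x,w\in N_{\mathbb Q}$, define
$$h^B_P(x)\Big(\sum\lambda_ib_i\Big)=\min_i\big(\operatorname{val}_P(\lambda_i)+\langle u_i,x\rangle\big),\qquad \ell^B(w)\Big(\sum\lambda_ib_i\Big)=\min_{\lambda_i\ne0}\langle u_i,w\rangle .$$
Then
$$\ell^B(w)(e)=\lim_{t\to\infty}\tfrac1t\,h^B_P(x+tw)(e).\tag{1}$$

A map from a polyhedron to $\widetilde{\mathfrak B}_P(E)$ is *integral affine* if it is the restriction of some $h^B_P$. Its *linear part* is the restriction of $\ell^B$ to the tail cone. By (1), this does not depend on the choice of $B$.

**Definition** ([DGKM, Definition 3.2]). A *support map* $h$ consists of a space $E$ and norms $h_P(x)\in\widetilde{\mathfrak B}_P(E)$, for $(P,x)\in|\mathcal S|$, satisfying the following conditions.

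- **(S1)** Each $h_P$ is integral affine on each nonempty $\mathfrak D_P$.
- **(S2)** The $h_P$ have a common linear part. That is, there is a map $\operatorname{lin}(h):\bigcup_{\mathfrak D}\sigma_{\mathfrak D}\to\widetilde{\mathfrak B}_{\rm sph}(E)$ whose restriction to $\sigma_{\mathfrak D}$ is the linear part of $h_P|_{\mathfrak D_P}$ whenever $P\in\operatorname{Loc}\mathfrak D$.
- **(S3)** If $\operatorname{Loc}\mathfrak D$ is affine, there is a frame $B$ with $h_P=h^B_P$ on $\mathfrak D_P$ for almost all $P$.
- **(S4)** If $\operatorname{Loc}\mathfrak D=Y$, there is a frame $B$ with $h_P=h^B_P$ on $\mathfrak D_P$ for all $P$.

A *morphism* $h\to h'$ is a $K$-linear map $\phi:E\to E'$ such that $h'_P(x)\circ\phi\ge h_P(x)$ for all $(P,x)\in|\mathcal S|$.

Integrality in (S1) is implicit in [DGKM, Definition 3.2] and is defined in §2.3 of that paper. It cannot be dropped: on $Y\times\mathbb P^1$ one could otherwise add $1/2$ to a single $h_P$. Condition (S2) is worded so that it also makes sense when $X$ is not complete.

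### The generic fibre of a bundle

On an affine $T$-scheme, equivariant vector bundles are $M$-graded finitely generated projective modules. Their morphisms are the degree-preserving module maps.

The inclusions $A_{\mathfrak D}\subset K[M]$ define one equivariant morphism $T_K=\operatorname{Spec}K[M]\to X$. The pullback of an equivariant bundle $\mathcal E$ is a graded $K[M]$-module. Since the $\chi^u$ are units, this module is $E[M]:=K[M]\otimes_KE$, where $E$ is its degree-zero part. Equivalently, $E$ is the fibre of $\mathcal E$ at the identity of $T_K$.

We regard $\mathcal E$ as a subsheaf of the constant sheaf given by its generic stalk $L\otimes_KE$. Each $\mathcal E(X_{\mathfrak D})$ is then a graded submodule of $E[M]$. A morphism of bundles is determined at the generic point. Hence the equivariant morphisms $\mathcal E\to\mathcal E'$ are exactly the $K$-linear maps $\phi:E\to E'$ whose $L$-linear extension carries $\mathcal E$ into $\mathcal E'$.

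A frame $B$ of $E$ defines the trivial equivariant bundle
$$\mathcal E^B=\bigoplus_i\mathcal O_X\,\chi^{-u_i}b_i\ \subset\ L\otimes_KE .$$
The sign follows the usual convention that the section $\chi^{-u}e$ has weight $u$.

Finally, the generic fibre of $\widetilde X\to Y$ is the toric variety $X_\eta$ over $K$ with charts $\operatorname{Spec}K[\sigma_{\mathfrak D}^\vee\cap M]$. It maps to $X$ through the inclusions $A_{\mathfrak D}\subset K[\sigma_{\mathfrak D}^\vee\cap M]$. If a toric bundle has the basis $(\chi^{-u_i}b_i)$ on the chart of a cone $\sigma$, its *piecewise linear map* [KM] is by definition $\ell^B$ on $\sigma$.

**Theorem.**

**(a)** There is an equivalence $\mathcal E\mapsto h^{\mathcal E}$ from the category of $T$-equivariant vector bundles on $X$ to the category of support maps on $\mathcal S$.

**(b)** The piecewise linear map of the pullback of $\mathcal E$ to $X_\eta$ is $\operatorname{lin}(h^{\mathcal E})$.

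**(c)** The bundle is recovered from $h=h^{\mathcal E}$ by
$$\mathcal E(X_{\mathfrak D})=\bigoplus_{u\in M}\chi^{-u}\,\{e\in E:\ h_P(x)(e)\ge\langle u,x\rangle\text{ for all }P\in Y,\ x\in\mathfrak D_P\}.$$

Parts (a) and (b) together are [DGKM, Theorem 3.4].

## 3. Proof

### Charts

A *chart* is a pair $C=(\mathfrak D,f)$, where $\mathfrak D\in\mathcal S$ and $f$ is a nonzero element of $\mathcal O(\operatorname{Loc}\mathfrak D)$, the degree-zero part of $A_{\mathfrak D}$. Let $U_C\subset\operatorname{Loc}\mathfrak D$ be the set where $f$ does not vanish, and put
$$A_C=A_{\mathfrak D}[1/f],\qquad X_C=\operatorname{Spec}A_C,\qquad |C|=\{(P,x):P\in U_C,\ x\in\mathfrak D_P\}.$$
For two charts, the chart $C\cap C'=(\mathfrak D\cap\mathfrak D',ff')$ satisfies
$$X_{C\cap C'}=X_C\cap X_{C'},\qquad |C\cap C'|=|C|\cap|C'|.\tag{2}$$

For $g\in K$ and $u\in M$ we have
$$g\chi^u\in A_C\iff \operatorname{val}_P(g)+\langle u,x\rangle\ge0\ \text{ for all }(P,x)\in|C|.\tag{3}$$
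Indeed, inverting $f$ replaces $\operatorname{Loc}\mathfrak D$ by the nonempty set $U_C$ in the definition of $A_{\mathfrak D}$. Also, $u$ is bounded below on a nonempty $\mathfrak D_P$ exactly when $u\in\sigma_{\mathfrak D}^\vee$. So for $g\neq0$, both sides say that $u\in\sigma_{\mathfrak D}^\vee$ and $\operatorname{div}(g)+\mathfrak D(u)\ge0$ on $U_C$.

A *cover* is a family of charts such that, for each $\mathfrak D\in\mathcal S$, the functions $f$ paired with $\mathfrak D$ generate the unit ideal of $\mathcal O(\operatorname{Loc}\mathfrak D)$. The sets $X_C$ then cover $X$, and the sets $|C|$ cover $|\mathcal S|$. Any two covers have a common refinement, formed by the charts $(\mathfrak D,ff')$.

### Comparing two frames

**Lemma 1.** Let $B$ and $B'$ be frames of $E$ and $E'$. Let $\phi:E\to E'$ be $K$-linear, with $\phi(b_j)=\sum_ig_{ij}b'_i$. Let $C$ be a chart.

1. For $P\in Y$ and $x\in N_{\mathbb Q}$, we have $h^{B'}_P(x)\circ\phi\ge h^B_P(x)$ if and only if
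$$\operatorname{val}_P(g_{ij})+\langle u'_i-u_j,x\rangle\ge0\quad\text{for all }i,j.\tag{4}$$
2. The map $\phi$ carries $\mathcal E^B$ into $\mathcal E^{B'}$ over $X_C$ if and only if $h^{B'}\circ\phi\ge h^B$ on $|C|$.
3. If $E=E'$, then $\mathcal E^B=\mathcal E^{B'}$ over $X_C$ if and only if $h^B=h^{B'}$ on $|C|$.

*Proof.* Condition (4) is the inequality of norms evaluated on the vectors $b_j$. It implies the inequality on every $e=\sum\lambda_jb_j$, because
$$h^{B'}_P(x)(\phi e)\ \ge\ \min_j\big(\operatorname{val}_P(\lambda_j)+h^{B'}_P(x)(\phi b_j)\big)\ \ge\ h^B_P(x)(e).$$
This proves part 1.

In the bases $(\chi^{-u_j}b_j)$ and $(\chi^{-u'_i}b'_i)$, the matrix of $\phi$ has entries $g_{ij}\chi^{u'_i-u_j}$. By (3), these lie in $A_C$ exactly when (4) holds on $|C|$. This proves part 2. For part 3, apply part 2 to the identity map in both directions. ∎

### Bundles are locally given by frames

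**Lemma 2.** For every equivariant vector bundle $\mathcal E$ there are a cover and frames $B_C$ with $\mathcal E=\mathcal E^{B_C}$ over each $X_C$.

*Proof.* Fix $\mathfrak D$, and put $A=A_{\mathfrak D}$, $F=\mathcal E(X_{\mathfrak D})$ and $r=\operatorname{rank}\mathcal E$. Choose homogeneous generators $s_j=\chi^{-u_j}b_j$ of $F$, with $b_j\in E$ and $1\le j\le n$. Since $F$ is projective, there are $A$-linear maps $\theta_j:F\to A$ with
$$s=\sum_j\theta_j(s)s_j\qquad\text{for all }s\in F.$$
For $s$ homogeneous of degree $d$, replace $\theta_j(s)$ by its component of degree $d+u_j$, and extend additively. This preserves $A$-linearity and the displayed identity. So we may assume that $p_{ij}=\theta_i(s_j)$ is homogeneous of degree $u_i-u_j$.

The matrix $p=(p_{ij})$ represents the composite $A^n\to F\to A^n$, so it is an idempotent of rank $r$. Hence $\det(1+tp)=(1+t)^r$. Comparing coefficients of $t^r$ gives
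$$\sum_{|I|=r}f_I=1,\qquad\text{where }f_I=\det(p_{ij})_{i,j\in I}.$$
Every term of $f_I$ has degree $\sum_{i\in I}u_i-\sum_{j\in I}u_j=0$. So the pairs $C=(\mathfrak D,f_I)$ with $f_I\neq0$ are charts. As $\mathfrak D$ varies, they form a cover.

On such a chart, consider the composite
$$A_C^I\xrightarrow{(s_i)_{i\in I}}F[1/f_I]\xrightarrow{(\theta_i)_{i\in I}}A_C^I .$$
Its determinant $f_I$ is a unit. Thus $(s_i)_{i\in I}$ is a basis of a direct summand of $F[1/f_I]$. The complement is torsion-free of rank $0$, so it vanishes. Take $B_C=(b_i,u_i)_{i\in I}$. ∎

### Support maps are locally given by frames

Call a family of norms $h$ on $|\mathcal S|$ *locally framed* if there are a cover and frames $B_C$ with $h=h^{B_C}$ on each $|C|$.

**Lemma 3.** A family $h$ is a support map if and only if it is locally framed.

*Proof.* Suppose $h$ is locally framed. Then (S1) is immediate, and (S3) holds because each $U_C$ is cofinite in $Y$. If $\operatorname{Loc}\mathfrak D=Y$, then $f$ is constant and $U_C=Y$, which gives (S4).

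For (S2), take two charts $C,C'$ of the cover. Choose $P\in U_C\cap U_{C'}$ with $\mathfrak D_P=\sigma_{\mathfrak D}$ and $\mathfrak D'_P=\sigma_{\mathfrak D'}$. By (1) with $x=0$, we have $\ell^{B_C}=\ell^{B_{C'}}$ on $\sigma_{\mathfrak D}\cap\sigma_{\mathfrak D'}$. So these maps glue to the required $\operatorname{lin}(h)$.

Conversely, let $h$ be a support map and let $\mathfrak D\in\mathcal S$. If $\operatorname{Loc}\mathfrak D=Y$, then (S4) gives a frame on the chart $(\mathfrak D,1)$.

Otherwise the locus is affine. Fix $P\in\operatorname{Loc}\mathfrak D$. Let $B$ be a frame for $h_P|_{\mathfrak D_P}$ given by (S1), and let $B'$ be a frame given by (S3). Write $b_j=\sum_ig_{ij}b'_i$. By (S2), $\ell^B=\ell^{B'}$ on $\sigma_{\mathfrak D}$. Evaluating on $b_j$ gives
$$\langle u'_i-u_j,x\rangle\ge0\qquad\text{whenever }x\in\sigma_{\mathfrak D}\text{ and }g_{ij}\ne0 .$$
For almost all $Q\in Y$, we have $\mathfrak D_Q=\sigma_{\mathfrak D}$ and every nonzero $g_{ij}$ is a unit at $Q$. For these $Q$, part 1 of Lemma 1 gives $h^{B'}_Q\ge h^B_Q$ on $\mathfrak D_Q$. The same argument with $B$ and $B'$ exchanged gives the reverse inequality for almost all $Q$.

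Therefore $h_Q=h^B_Q$ on $\mathfrak D_Q$ for almost all $Q$. This also holds for $Q=P$, by the choice of $B$. Choose $f\in\mathcal O(\operatorname{Loc}\mathfrak D)$ that vanishes at the finitely many exceptional points but not at $P$. Then $h=h^B$ on the chart $(\mathfrak D,f)$. As $P$ varies, these functions have no common zero on the affine curve $\operatorname{Loc}\mathfrak D$, so they generate the unit ideal. ∎

### Proof of the theorem

*The functor.* Given $\mathcal E$, consider all pairs $(C,B)$ with $\mathcal E=\mathcal E^B$ over $X_C$. By Lemma 2, their charts form a cover. By (2) and part 3 of Lemma 1, the families $h^B$ on the sets $|C|$ agree on overlaps. They define a locally framed family $h^{\mathcal E}$, which is a support map by Lemma 3.

*Morphisms.* Given $\mathcal E$ and $\mathcal E'$, choose a cover on which both are given by frames. By part 2 of Lemma 1, a linear map $\phi:E\to E'$ carries $\mathcal E$ into $\mathcal E'$ if and only if $h^{\mathcal E'}\circ\phi\ge h^{\mathcal E}$ on $|\mathcal S|$. So $\operatorname{Hom}_T(\mathcal E,\mathcal E')$ and $\operatorname{Hom}(h^{\mathcal E},h^{\mathcal E'})$ are the same subset of $\operatorname{Hom}_K(E,E')$. Hence $\mathcal E\mapsto h^{\mathcal E}$ is a fully faithful functor.

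*Objects.* Given a support map $h$, take a cover and frames $B_C$ from Lemma 3. By (2) and part 3 of Lemma 1, the subsheaves $\mathcal E^{B_C}|_{X_C}$ of $L\otimes_KE$ are equal on overlaps. They therefore define a vector bundle $\mathcal E$. Their equivariant structures also agree, since all the gradings come from $E[M]$. By construction, $h^{\mathcal E}=h$. This proves (a).

For (b) and (c), let $C=(\mathfrak D,f)$ be a chart on which $\mathcal E=\mathcal E^B$.

Since $A_C\subset K[\sigma_{\mathfrak D}^\vee\cap M]$, the pullback of $\mathcal E$ to the corresponding chart of $X_\eta$ has the basis $(\chi^{-u_i}b_i)$. Its piecewise linear map on $\sigma_{\mathfrak D}$ is therefore $\ell^B=\operatorname{lin}(h^{\mathcal E})$. This proves (b).

Finally, apply part 2 of Lemma 1 to the map $K\to E$, $1\mapsto e$, with the frame $(1,u)$ on $K$. It says that $\chi^{-u}e\in\mathcal E(X_C)$ if and only if $h_P(x)(e)\ge\langle u,x\rangle$ for all $(P,x)\in|C|$. Letting $f$ vary proves (c). ∎

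## 4. Where the hypotheses are used

Characteristic $0$ enters only through the quoted construction of $X(\mathcal S)$.

The assumption $\dim Y=1$ enters only in Lemma 3. Suppose instead that $\mathcal S$ is a divisorial fan, in the sense of [AHS], on a normal semiprojective variety $Y$ of any positive dimension. Let $P$ range over the prime divisors of $Y$, and read "$P\in U$" as "$P$ meets $U$". Then (2), (3) and Lemmas 1 and 2 hold with the same proofs.

The proof of (a) therefore shows that equivariant vector bundles on $X(\mathcal S)$ are equivalent to locally framed families of norms, in any positive complexity. This description uses only the discrete rank-one valuations $\operatorname{val}_P$; compare [DGKM, Remark 1.4]. The characterization of locally framed families by (S1)–(S4) is claimed only for curves.
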